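\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sF}{\mathcal{F}}

\begin{document}

\title[Lipschitz equivalence and touching structures]
{A short proof of Lipschitz equivalence for self-similar sets with
substitutable touching structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

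\begin{abstract}
When the branches of a self-similar set touch, its contraction ratios no
longer determine its Lipschitz class. Ruan, Wang and Xi found a condition,
\emph{substitutability}, under which such a set in $\bR$ is still Lipschitz
equivalent to the dust-like set with the same ratios. We give a short,
self-contained proof of their theorem in full generality. Every cylinder is
cut in two at one fixed gap, and a single exchange of two congruent halves
then deals with all touching points at all depths.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{\emph{Motivation}}

Dimension measures the size of a fractal but says little about its shape.
Bi-Lipschitz maps give a finer comparison. Compact sets $E,F\subset\bR$ are
\emph{Lipschitz equivalent}, written $E\sim F$, if there are a bijection
$f:E\to F$ and a constant $c\ge1$ with
\[
  c^{-1}|x-y|\le |f(x)-f(y)|\le c|x-y|,\qquad x,y\in E.
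\]
For self-similar sets the study of this relation goes back to Cooper and
Pignataro \cite{CP88} and to Falconer and Marsh \cite{FM92}; see \cite{RRW13}
for a survey.

The attractor \cite{Hut81} of an iterated function system (IFS) of
similarities is \emph{dust-like} if its images under the maps of the system
are pairwise disjoint. The Lipschitz class of a dust-like set depends only on
the contraction ratios. David and Semmes \cite[Problem~11.16]{DS97} asked about
the first case in which two images touch: are the Cantor sets that keep the
fifths numbered $\{1,3,5\}$ and $\{1,4,5\}$ of each interval equivalent? Rao,
Ruan and Xi \cite{RRX06} showed that they are. Xi and Ruan \cite{XR07} settled
the same configuration with three arbitrary ratios. Ruan, Wang and Xi
\cite{RWX} then found a sufficient condition for any number of branches, and
their theorem is the subject of this note.

Other methods include the augmented trees of Luo and Lau \cite{LL13} and the
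transducers of Rao and Zhu \cite{RZ16}. Xi and Xiong \cite{XX13} classified the
totally disconnected self-similar sets with the open set condition and
commensurable ratios. The theorem of \cite{RWX} allows incommensurable ratios,
and we know of no earlier proof of it other than the original one.

Fix $n\ge3$ and positive numbers $\rho_1,\dots,\rho_n$ with $\sum_i\rho_i<1$.
Let $D$ be a dust-like attractor of similarities $\Phi_1,\dots,\Phi_n$ of $\bR$
with these ratios. Let $T$ be the attractor of maps $\Psi_i(x)=\rho_ix+t_i$
such that
\[
  \Psi_1(0)=0,\qquad \Psi_n(1)=1,\qquad
  \Psi_i(1)\le\Psi_{i+1}(0)\quad(1\le i<n).
\]

\subsection{\emph{Notations and Examples}}

A \emph{word} is a finite, possibly empty, string $\bu=u_1\cdots u_m$ of
\emph{letters} $1,\dots,n$. Its length is $|\bu|=m$. We write
$\rho_\bu=\rho_{u_1}\cdots\rho_{u_m}$,
$\Psi_\bu=\Psi_{u_1}\circ\cdots\circ\Psi_{u_m}$ and $T_\bu=\Psi_\bu(T)$, and
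define $\Phi_\bu$ and $D_\bu$ in the same way. The word $[i]^k$ consists of $k$
copies of the letter $i$. A letter $i<n$ is \emph{touching} if
$\Psi_i(1)=\Psi_{i+1}(0)$, and $\Sigma_T$ is the set of touching letters.

\begin{defi}[\cite{RWX}]
A letter $i\in\Sigma_T$ is \emph{left substitutable} if there are integers
$k,k'\ge0$ and a nonempty word $\bj$, with last letter outside
$\{1\}\cup(\Sigma_T+1)$, such that
\begin{equation}\label{eq:left}
  \rho_{i+1}\rho_1^k=\rho_i\rho_\bj\rho_1^{k'}.
\end{equation}
It is \emph{right substitutable} if there are $k,k'\ge0$ and a nonempty word
$\bj$, with last letter outside $\{n\}\cup\Sigma_T$, such that
\begin{equation}\label{eq:right}
  \rho_i\rho_n^k=\rho_{i+1}\rho_\bj\rho_n^{k'}.
\end{equation}
It is \emph{substitutable} if at least one of the two holds.
\end{defi}

\begin{remark}
In \cite{RWX} these conditions are first stated as equalities between the
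diameters of two ``touching patches''. The two patches are similar copies of
one set, with the ratios on the two sides of \eqref{eq:left} or
\eqref{eq:right}, so the formulations agree; see also \cite[Remark~1.1]{RWX}.
\end{remark}

\begin{example}[\cite{RWX}]\label{ex:three}
Let $n=3$, $\Sigma_T=\{2\}$ and $\rho_1^p=\rho_3^q$ for positive integers
$p,q$. Then \eqref{eq:right} holds for $i=2$ with $\bj=2[1]^p$, $k=q+1$ and
$k'=0$, so $2$ is right substitutable. The $\{1,4,5\}$-set is the case
$\rho_1=\rho_2=\rho_3=1/5$.
\end{example}

\subsection{\emph{Statement of Results}}

We prove the main theorem of Ruan, Wang and Xi.

\begin{thm}[{\cite[Theorem~1.3]{RWX}}]\label{thm:main}
If $\log\rho_1/\log\rho_n\in\bQ$ and all touching letters are substitutable,
then $D\sim T$.
\end{thm}

Together with Example~\ref{ex:three}, it gives the earlier positive results.

\begin{corol}[\cite{RRX06,XR07}]
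If $n=3$, $\Sigma_T=\{2\}$ and $\log\rho_1/\log\rho_3\in\bQ$, then $D\sim T$.
In particular the $\{1,3,5\}$-set and the $\{1,4,5\}$-set are Lipschitz
equivalent.
\end{corol}

Two ideas in the proof are borrowed. One is to compare graph-directed
decompositions of $T$ and $D$, as in \cite{RRX06}. The other is the exchange of
two congruent patches, which comes from \cite{RWX}; our pair $\sQ_i$ plays the
part of the pair $(T_i^{(4)},D_i^{(4)})$ there.

The argument in \cite[Section~3]{RWX} takes eleven lemmas and a corollary. Much
of it serves to decompose what remains of a cylinder once the patches are
removed, using only neighbourhoods of touching points of two prescribed depths.
Two changes make this unnecessary. First, we cut each cylinder into two halves
at one fixed gap. Halves of the same level touch only two at a time, and the
patch to be exchanged is itself a half, so the remainder comes already
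decomposed. Second, we admit neighbourhoods of all depths. One lemma splits
every one of them into pieces from a fixed finite list, and the same splitting
serves for $\sQ_i$.

Section~2 contains the whole proof. It relies on no result from the papers
cited above, apart from the existence of attractors.

\section{Sufficient condition for $D\sim T$}

\subsection{\emph{Pairs and their splittings}}

By a \emph{pair} we mean an ordered pair $(A,B)$ of nonempty compact subsets of
$\bR$. If $S$ and $S'$ are similarities with the same ratio $r$, we call
$(S(A),S'(B))$ a \emph{copy} of $(A,B)$ with ratio $r$. We say that $(A,B)$
\emph{splits} into the \emph{pieces} $(A_1,B_1),\dots,(A_m,B_m)$ if $A$ is the
disjoint union of the $A_j$ and $B$ is the disjoint union of the $B_j$. A
splitting of a pair induces a splitting of each of its copies.

The following criterion is a form of \cite[Theorem~2.1]{RRX06}. We include its
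proof.

\begin{lemma}\label{lem:criterion}
Let $\sF$ be a finite family of pairs. Suppose that each member of $\sF$ splits
into at least two pieces, all of which are copies of members of $\sF$. Then
$A\sim B$ for every $(A,B)\in\sF$.
\end{lemma}

\begin{proof}
Fix one such splitting for each member. Choose $C$ so that both components of
every member have diameter at most $C$, and distinct pieces of its splitting
are at distance at least $1/C$ in both components. Split $(A,B)$, then split
each piece as the member that it copies, and so on. This produces a tree of
pairs. If a node is a copy with ratio $r$, its components have diameter at most
$Cr$, and its children are at least $r/C$ apart in both components.

Consider an infinite branch $(A^k,B^k)_{k\ge0}$, with ratios $r_k$. Pick
$x_k\in A^k\setminus A^{k+1}$. Then $|x_k-x_l|\ge r_k/C$ for $l>k$. Since $A$
is bounded, $\inf_k r_k=0$, so $\bigcap_kA^k$ and $\bigcap_kB^k$ are single
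points. Every point of $A$ lies on exactly one branch, and so does every point
of $B$. The branches therefore define a bijection $f:A\to B$. For $x\ne y$ in
$A$, let $r$ be the ratio of the last node common to their branches. Both
$|x-y|$ and $|f(x)-f(y)|$ lie in $[r/C,Cr]$, so $f$ is bi-Lipschitz.
\end{proof}

\subsection{\emph{Halves and tiles}}

Since $\sum_i\rho_i<1$, some letter $g<n$ is not touching. Fix one, and put
\[
  L=\bigcup_{i\le g}T_i,\qquad R=\bigcup_{i>g}T_i,\qquad
  L'=\bigcup_{i\le g}D_i,\qquad R'=\bigcup_{i>g}D_i.
\]
Then $(T,D)$ splits into $\sL=(L,L')$ and $\sR=(R,R')$. Note that $0\in L$ and
$1\in R$. For a word $\bu$, define the \emph{halves} of level $|\bu|$ by
\[
  \sL_\bu=(L_\bu,L'_\bu)=\big(\Psi_\bu(L),\Phi_\bu(L')\big),\qquad
  \sR_\bu=(R_\bu,R'_\bu)=\big(\Psi_\bu(R),\Phi_\bu(R')\big).
\]
For $i\in\Sigma_T$ and $a,b\ge0$, define the \emph{junction}
\[
  \sJ_i(a,b)=\big(R_{i[n]^a}\cup L_{(i+1)[1]^b},\
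                  R'_{i[n]^a}\cup L'_{(i+1)[1]^b}\big).
\]

Let $N\ge1$. The second components of the halves of level $N$ partition $D$,
and the first components cover $T$. Two distinct intervals $\Psi_\bu([0,1])$
with $|\bu|=N$ can share only an endpoint. They do so exactly when their words
are $\bv i[n]^t$ and $\bv(i+1)[1]^t$ with $i\in\Sigma_T$ and $t\ge0$. Hence the
first components are pairwise disjoint, except that
\begin{equation}\label{eq:touch}
  R_{\bv i[n]^t}\ \text{ meets }\ L_{\bv(i+1)[1]^t}
  \qquad(i\in\Sigma_T,\ |\bv|+1+t=N).
\end{equation}
Either word determines $\bv$, $i$ and $t$, so no half occurs twice in
\eqref{eq:touch}. Merge the two halves in each instance of \eqref{eq:touch} by
taking unions in both components, and leave the other halves alone. We call the
resulting pairs the \emph{tiles} of level $N$. The construction gives three
facts.
\begin{itemize}
\item[(T1)] Each tile of level $N$ is a copy of $\sL$, of $\sR$, or of some
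$\sJ_i(t,t)$ with $t<N$.
\item[(T2)] $\sL$ splits into the tiles of level $N$ whose words begin with a
letter $\le g$, and $\sR$ splits into the others. (The two words in
\eqref{eq:touch} begin on the same side of this division, since
$g\notin\Sigma_T$.)
\item[(T3)] $\sL_\bu$ is a tile unless $\bu$ ends in $(i+1)[1]^t$, and
$\sR_\bu$ is a tile unless $\bu$ ends in $i[n]^t$, for some $i\in\Sigma_T$ and
$t\ge0$. In particular $\sL_{[1]^N}$ and $\sR_{[n]^N}$ are tiles.
\end{itemize}

\begin{lemma}\label{lem:peel}
For every word $\bu$ and every $s\ge0$, the half $\sL_\bu$ splits into
$\sL_{\bu[1]^s}$ and copies of tiles of level $1$. Likewise $\sR_\bu$ splits
into $\sR_{\bu[n]^s}$ and copies of tiles of level $1$.
\end{lemma}

\begin{proof}
By (T2) and (T3), $\sL$ splits into $\sL_1$ and other tiles of level $1$, and
$\sR$ splits into $\sR_n$ and other tiles of level $1$. Apply
$(\Psi_\bu,\Phi_\bu)$ and use induction on $s$.
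\end{proof}

\subsection{\emph{The exchange and the proof of Theorem~\ref{thm:main}}}

Assume the hypotheses of the theorem, and fix positive integers $p,q$ with
$\rho_1^p=\rho_n^q=:\lambda$. To each touching letter $i$ we attach a word
$\bw$, integers $\ell$ and $h$, and a pair $\sQ_i$.

Suppose that $i$ is left substitutable, with $\bj,k,k'$ as in \eqref{eq:left}.
Put $\bw=[n]^q\,\bj\,[1]^{k'}$, $\ell=|\bw|$ and $h=k+p$. Then
\begin{equation}\label{eq:ratio}
  \rho_i\rho_\bw=\rho_{i+1}\rho_1^h.
\end{equation}
The last letter of $\bw$ different from $1$ is the last letter of $\bj$, which
is not in $\Sigma_T+1$. So $\sL_\bw$ is a tile by (T3). As $\bw$ begins with
$n$, (T2) shows that
\begin{equation}\label{eq:R}
  \sR\ \text{ splits into }\ \sR_{[n]^\ell},\ \ \sL_\bw\
  \text{ and other tiles of level }\ell.
\end{equation}
Define
\[
  \sQ_i=\big(R_{i[n]^\ell}\cup L_{(i+1)[1]^h},\
             R'_{i[n]^\ell}\cup L'_{i\bw}\big).
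\]

If $i$ is only right substitutable, take $\bj,k,k'$ from \eqref{eq:right} and
make the mirror definitions: $\bw=[1]^p\,\bj\,[n]^{k'}$, $\ell=|\bw|$, $h=k+q$
and
\[
  \sQ_i=\big(R_{i[n]^h}\cup L_{(i+1)[1]^\ell},\
             R'_{(i+1)\bw}\cup L'_{(i+1)[1]^\ell}\big).
\]
The arguments below concern one letter $i$ at a time, and we write them for the
left case. For the right case, interchange $L$ with $R$, $1$ with $n$, $i$ with
$i+1$, $p$ with $q$, and the two arguments of $\sJ_i$.

Let $N$ be the largest of the lengths $\ell$. Let $\sF$ be the finite family
\[
  (T,D),\quad \sL,\quad \sR,\quad \sJ_i(t,t),\quad \sQ_i
  \qquad(i\in\Sigma_T,\ 0\le t<N).
\]
By (T1), every tile of level at most $N$ is a copy of a member of $\sF$.

\begin{lemma}\label{lem:exchange}
For all $i\in\Sigma_T$ and $a,b\ge0$, the junction $\sJ_i(a,b)$ splits into at
least two copies of members of $\sF$, in such a way that the second component
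of each piece lies entirely in $D_i$ or entirely in $D_{i+1}$.
\end{lemma}

\begin{proof}
Choose $m\ge0$ with $mq\ge a$ and $mp\ge b$, and put
\[
  \bu=i[n]^{mq},\qquad \bv=(i+1)[1]^{mp+h}.
\]
By Lemma~\ref{lem:peel}, followed by \eqref{eq:R} applied to $\sR_\bu$, the
half $\sR_{i[n]^a}$ splits into $\sR_{\bu[n]^\ell}$, $\sL_{\bu\bw}$ and copies
of tiles of level $1$ or $\ell$. By Lemma~\ref{lem:peel} again,
$\sL_{(i+1)[1]^b}$ splits into $\sL_\bv$ and copies of tiles of level $1$. The
sets $R_{i[n]^a}$ and $L_{(i+1)[1]^b}$ share only the point
$z=\Psi_i(1)=\Psi_{i+1}(0)$, which lies in $R_{\bu[n]^\ell}$ and in $L_\bv$.
Hence $\sJ_i(a,b)$ splits into these copies of tiles, which are as required,
and the two pieces
\[
  \big(R_{\bu[n]^\ell}\cup L_\bv,\ R'_{\bu[n]^\ell}\cup L'_\bv\big),
  \qquad \big(L_{\bu\bw},\ L'_{\bu\bw}\big).
\]
Now exchange $L'_\bv$ and $L'_{\bu\bw}$. We still have a splitting, and the two
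pieces become
\begin{equation}\label{eq:swap}
  \big(R_{\bu[n]^\ell}\cup L_\bv,\ R'_{\bu[n]^\ell}\cup L'_{\bu\bw}\big),
  \qquad \big(L_{\bu\bw},\ L'_\bv\big).
\end{equation}
Their second components lie in $D_i$ and in $D_{i+1}$ respectively.

By \eqref{eq:ratio}, $\rho_{\bu\bw}=\lambda^m\rho_i\rho_\bw=\rho_\bv$, so the
second piece in \eqref{eq:swap} is a copy of $\sL$. For the first piece,
observe that
\[
  \Psi_{i[n]^{mq}}\circ\Psi_i^{-1}\quad\text{and}\quad
  \Psi_{(i+1)[1]^{mp}}\circ\Psi_{i+1}^{-1}
\]
are the same map, namely $S(x)=z+\lambda^m(x-z)$. The similarity
$S'=\Phi_\bu\circ\Phi_i^{-1}$ also has ratio $\lambda^m$. Thus the first piece
is the image of $\sQ_i$ under $(S,S')$, and so is a copy of $\sQ_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check that $\sF$ satisfies the hypothesis of Lemma~\ref{lem:criterion}. The
pair $(T,D)$ splits into $\sL$ and $\sR$. Each of these splits into tiles of
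level $1$, and there are at least two pieces because $\sL_1\ne\sL$ and
$\sR_n\ne\sR$. Lemma~\ref{lem:exchange} splits the junctions $\sJ_i(t,t)$.

It remains to split $\sQ_i$. This pair is obtained from $\sJ_i(\ell,h)$ by
moving $L'_{(i+1)[1]^h}$, the part of the second component that lies in
$D_{i+1}$, onto $L'_{i\bw}$. The move is made by the map
$G=\Phi_{i\bw}\circ\Phi_{(i+1)[1]^h}^{-1}$, which is an isometry by
\eqref{eq:ratio}. Split $\sJ_i(\ell,h)$ by Lemma~\ref{lem:exchange}, and apply
$G$ to every second component that lies in $D_{i+1}$. Each piece remains a copy
of the same member of $\sF$. The sets $L'_{i\bw}$ and $R'_{i[n]^\ell}$ are
disjoint, since they come from different halves of level $\ell+1$. So the
result is a splitting of $\sQ_i$.

Lemma~\ref{lem:criterion} now gives $T\sim D$.
\end{proof}

\begin{example}
For the $\{1,4,5\}$-set we have $n=3$, $\Sigma_T=\{2\}$ and $g=1$. The word
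$\bw=2$ already satisfies \eqref{eq:ratio} and \eqref{eq:R} with $\ell=h=1$.
With this choice $\sF$ consists of $(T,D)$, $\sL$, $\sR$, $\sJ=\sJ_2(0,0)$ and
$\sQ=(R_{23}\cup L_{31},\,R'_{23}\cup L'_{22})$. The splittings are
\begin{align*}
 \sL:&\quad \sL_1,\ \ \sR_1;\\
 \sR:&\quad \sL_2,\ \ \sJ,\ \ \sR_3;\\
 \sJ:&\quad \sQ,\ \ (L_{22},L'_{31}),\ \
        (R_{22}\cup L_{23},\,R'_{22}\cup L'_{23}),\ \ \sR_{31};\\
 \sQ:&\quad (R_{233}\cup L_{311},\,R'_{233}\cup L'_{232}),\ \
        (L_{232},L'_{221}),\\
     &\quad (R_{232}\cup L_{233},\,R'_{232}\cup L'_{233}),\ \
        (R_{311},R'_{221}).
\end{align*}
In each of the last two splittings the pieces are, in order, copies of $\sQ$,
$\sL$, $\sJ$ and $\sR$.
\end{example}

\end{document}
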